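\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Heavy Higgs-Boson Pole Masses at Squark}\\[0.3cm]
{\LARGE\bf Thresholds in the CP-Violating MSSM}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip0.6cm \centerline{\bf ABSTRACT}
\noindent
Going beyond fixed-order calculations, we express the complex poles of the two heavy
neutral Higgs bosons of the MSSM with explicit CP violation in terms of the charged
Higgs-boson pole, when these states lie near the pair thresholds of heavy stops and
sbottoms. In this region all QCD loop orders are of the same parametric size. We sum them
at next-to-leading order in the non-relativistic expansion, including the coupled squark
channels, electroweak and light-Higgs exchange, and the dependence on the gluino phase.
The unknown multi-loop short-distance terms cancel in the mass differences because of
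SU(2)$_L$ invariance. The result contains the momentum-dependent three-loop
${\cal O}(\alpha_t\alpha_s^2)$ corrections to the mass differences at leading and
next-to-leading power in the threshold expansion, and the corresponding terms at every
higher order. In an example with 2~TeV squarks, the Coulomb terms beyond two loops increase
the leading contribution to the $H_2$--$H_3$ splitting by about 40\%.

\newpage

\section{Introduction}

In the minimal supersymmetric standard model (MSSM), the mass of the charged Higgs boson
and the soft SUSY-breaking parameters fix the masses of the three neutral Higgs bosons
$H_{1,2,3}$. If the soft parameters are complex, squark loops mix scalars with
pseudoscalars~\cite{PW}. The effect is strongest for the nearly degenerate heavy states
$H_2$ and $H_3$, whose mass difference controls resonant CP violation~\cite{APRL}.

Carena, Ellis, Pilaftsis and Wagner~\cite{CEPW} obtained the pole masses in this model
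from one-loop self-energies improved by the renormalization group. They found that the
momentum dependence matters most when a heavy Higgs boson is close to a squark pair
threshold, where it shifts the mass by up to 10\%. Since then, the one-loop calculation
has been completed~\cite{Frank}, and the dominant two-loop terms have been computed with
complex parameters~\cite{twoloop}, also at non-zero momentum~\cite{twoloopp}. Large
logarithms of the squark masses have been resummed in two-doublet effective
theories~\cite{EFT}. To our knowledge, the three-loop ${\cal O}(\alpha_t\alpha_s^2)$
self-energies are available only at zero momentum~\cite{threeloop}.

None of these calculations is under control at a threshold. For squarks of velocity
$\eta$, each additional gluon brings a factor $\alpha_s/\eta$, so that the two-loop term
diverges logarithmically and the higher terms diverge as powers. The same singularity is
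seen in the one-loop corrections to Higgs decays into squarks~\cite{decays}. The mixing of
a Higgs boson with the resulting bound states was studied by Drees and Hikasa~\cite{DH}.
The work closest to ours is that of Bodwin, Chung and Wagner~\cite{BCW}, who resummed the
Coulomb terms for one CP-even Higgs boson and one stop flavour, at leading order (LO) and
with Born-level Higgs--stop couplings.

Here we obtain the poles of $H_2$ and $H_3$, relative to that of $H^+$, at next-to-leading
order (NLO) and for arbitrary phases. An NLO prediction of each pole separately would
require the short-distance part of the three-loop self-energy at threshold, which is not
known. For squarks much heavier than the top quark, however, this part is the same for all
members of the heavy doublet, and it drops out of the mass differences. That SU(2)$_L$
protects these differences was stressed in fixed-order perturbation theory by Domingo and
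Pa{\ss}ehr~\cite{DP}. The long-distance part is not protected, because left--right mixing
separates the thresholds, and it can be computed to all orders. We use the methods
developed for the top-quark threshold~\cite{FK,BS,BSS}, together with matrix potentials of
the kind used for heavy dark matter~\cite{HMN}.

Our result concerns the heavy states near threshold. It does not improve the prediction
for $M_{H_1}$, nor does it give the three-loop self-energies far from threshold.

The paper is arranged as follows. Section~2 separates the short- and long-distance parts
of the self-energies. In Section~3 we evaluate the latter and solve for the poles; the
main result is (\ref{main}). Section~4 extracts the three-loop terms and estimates their
size, and Section~5 contains our conclusions. The matching of the couplings and the
Coulomb integrals are worked out in Appendices A and B.

\section{Higgs-Boson Self-Energies near Threshold}

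We use the Higgs doublets $\Phi_{1,2}$ and the squark mass matrices of~\cite{CEPW}, and
neglect the bottom Yukawa coupling. With $c_\beta=\cos\beta$ and $s_\beta=\sin\beta$, the
doublet $\Phi_L=c_\beta\Phi_1+s_\beta\Phi_2$ carries the vacuum expectation value
$v/\sqrt2$. The heavy doublet $\Phi_H=-s_\beta\Phi_1+c_\beta\Phi_2$ has components $H^+$
and $(\phi_H+ia)/\sqrt2$. Their trilinear couplings are
\begin{gather}
-{\cal L}\ \supset\ \tilde t_R^*\,(x_0\Phi_L+y_0\Phi_H)\cdot\widetilde Q+{\rm h.c.}\,,
\qquad \Phi\cdot\widetilde Q\equiv\Phi^0\tilde t_L-\Phi^+\tilde b_L\,,\nonumber\\
x_0=h_t(A_ts_\beta-\mu^*c_\beta)\,,\qquad y_0=h_t(A_tc_\beta+\mu^*s_\beta)\,.
\label{tree}
\end{gather}
Let $m_Q$ and $m_U$ be the masses of $\widetilde Q$ and $\tilde t_R$ at $v=0$. We first
take both close to a common value $M$, as in the CPX benchmark~\cite{CPX}. Widely
different masses are treated at the end of Section~3. Our power counting is
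\begin{gather}
\alpha_s\sim\eta\,,\qquad \alpha_t,\ \alpha_1,\ \alpha_2\sim\eta^2\,,\qquad
|A_t|,\ |\mu|,\ |m_{\tilde g}|\sim M\,,\nonumber\\
\sqrt s-2M,\quad m_{Q,U}-M,\quad m_t,\quad M_{W,Z,H_1}\ \sim\ \eta^2M\,,
\label{count}
\end{gather}
where $\alpha_t=h_t^2/4\pi$, $\alpha_1=g'^2/4\pi$ and $\alpha_2=g_w^2/4\pi$. Logarithms of
$\eta$ are not counted. We assume that the gluino is heavier than the squarks by an amount
of order $M$, that the squark widths are at most of order $\eta^2M$, and that all other
production and decay thresholds are at a distance of order $M$. The differences of squared
Higgs masses then start at order $\eta^3M^2$, and NLO means that all terms of order
$\eta^4M^2$ are kept as well.

We apply the expansion by regions~\cite{BS}, in the form appropriate to unstable
particles~\cite{BCSZ}. Loop momenta are hard ($l\sim M$), soft or potential
($|{\bf l}|\sim\eta M$), or ultrasoft ($l\sim\eta^2M$). Hard loops are Taylor-expanded in
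all the small scales, including $v$. At every loop order they therefore generate local
operators invariant under SU(2)$_L\times$U(1)$_Y$. The operators that involve only Higgs
fields are of three kinds.
\begin{itemize}
\item[(i)] The operator $\Phi_H^\dagger\Phi_H$ gives one complex squared mass $s_0$, common
to $H^+$, $\phi_H$ and $a$. It contains the hard self-energy to all orders, and the width
into quarks. We shall eliminate $s_0$, and so need not compute it.
\item[(ii)] Derivative terms and the $\Phi_H^\dagger\Phi_L$ mixing are removed by field
redefinitions. These are the same for all components of the doublets, and change the
couplings by a relative amount $\eta^2$.
\item[(iii)] An operator that distinguishes the components of $\Phi_H$ needs at least two
factors of $\Phi_L$, since three doublets cannot form a singlet. The tree-level quartic
couplings add $M_W^2$ to the squared mass of $H^+$ and $m_0^2\equiv M_Z^2\sin^22\beta$ to
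that of $\phi_H$. Both are of order $\eta^4M^2$. Loop corrections are of order
$\alpha_tm_t^2\sim\eta^6M^2$ and can be dropped.
\end{itemize}

Hard loops also correct the couplings (\ref{tree}). We need $x$ at zero momentum transfer
and $y$ at $s=4M^2$, both at ${\cal O}(\alpha_s)$. In Appendix A we find, in terms of
$\overline{\rm DR}{}'$ parameters at the scale $\mu_h$,
\begin{align}
x&=x_0\,\big[1+a_s(4\ell+4-2f)\big]-4a_s\,h_ts_\beta\,m_{\tilde g}\,B\,,\nonumber\\
y&=y_0\,\big[1+a_s(4\ell-2f)\big]-4a_s\,h_tc_\beta\,m_{\tilde g}\,T\,.
\label{xy}
\end{align}
Here $a_s=C_F\alpha_s/4\pi$, $C_F=4/3$, $\ell=\ln(\mu_h^2/M^2)$,
$\rho=|m_{\tilde g}|^2/M^2$ and
\begin{align}
B&=\ell+2-\rho\ln\rho+(\rho-1)\ln(\rho-1)\,,\nonumber\\
f&=\ell+1+\rho-\ln\rho+(\rho^2-1)\ln(1-1/\rho)\,,\label{BfT}\\
T&=B-\frac{2}{1+\rho}\,\big(B-\ell-2+\ln4-i\pi\big)\,.\nonumber
\end{align}
The term $i\pi$ comes from the rescattering of on-shell quarks into squarks. The coupling
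$\bar y$ of the conjugate vertex is therefore not $y^*$. It is obtained from $y$ by
conjugating $y_0$ and $m_{\tilde g}$, but not $T$.

We rephase $\tilde t_R$ to make $x$ real, and define
\begin{equation}
\kappa=\frac{N_c\,y\bar y}{16\pi}\,,\qquad
e^{2i\omega}=\frac{y\,x^*}{\bar y\,x}\,,\qquad
\begin{pmatrix}S\\P\end{pmatrix}=
\begin{pmatrix}\cos\omega&-\sin\omega\\ \sin\omega&\cos\omega\end{pmatrix}
\begin{pmatrix}\phi_H\\a\end{pmatrix},
\label{kappa}
\end{equation}
with $N_c=3$. The field $S$ couples to $\tilde t_R^*\tilde t_L+{\rm h.c.}$, and $P$ to
$i\tilde t_R^*\tilde t_L+{\rm h.c.}$, both with strength $(y\bar y/2)^{1/2}$. In the basis
$e_L,e_b,e_R$ of the states $\tilde t_L,\tilde b_L,\tilde t_R$, the non-relativistic squark
mass matrix is
\begin{equation}
{\bf m}=\begin{pmatrix}m_Q&0&\Delta\\0&m_Q&0\\ \Delta&0&m_U\end{pmatrix},\qquad
\Delta=\frac{|x|\,v}{2\sqrt2\,M}\,.
\end{equation}
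From now on $m_{Q,U}$ in ${\bf m}$ denote complex pole masses, which include the widths.
The eigenvectors are $e_b$, $e_1=c_\theta e_L+s_\theta e_R$ and
$e_2=-s_\theta e_L+c_\theta e_R$, where $\tan2\theta=2\Delta/(m_Q-m_U)$. We call the
eigenvalues $m_b$, $m_1$ and $m_2$. If the widths differ, $\theta$ is complex and all
formulae below still apply.

A colour-singlet pair is described by a $3\times3$ matrix $\Psi({\bf r})$, whose rows label
the squark and whose columns label the antisquark. Integrating out the soft modes and the
potential bosons gives the Hamiltonian
\begin{equation}
{\cal H}\Psi=-\frac{\nabla^2}{M}\Psi+{\bf m}\Psi+\Psi{\bf m}
-\frac{C_F\alpha_s}{r}\Big[1+\frac{\alpha_s}{4\pi}
\big(a_1+2\beta_0\ln(\mu_sre^{\gamma_E})\big)\Big]\Psi-\frac{{\cal A}\Psi}{r}\,.
\label{ham}
\end{equation}
The QCD term is the one-loop static potential~\cite{static}, with
$a_1=31/3-10n_f/9$, $\beta_0=11-2n_f/3$, $n_f=6$, and the $\overline{\rm MS}$ coupling
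taken at $\mu_s\sim\eta M$.

The last term of (\ref{ham}) describes the exchange of electroweak gauge bosons and of
$\Phi_L$. By (\ref{count}), all of these are effectively massless at momentum transfer
$\eta M$. A gauge boson with generator $T^A$ contributes $\alpha\,T^A\Psi T^A$ to
${\cal A}\Psi$. A real scalar with coupling matrix $\Gamma$ contributes
$\Gamma\Psi\Gamma/(16\pi M^2)$. Summing over the four gauge bosons and the four real
components of $\Phi_L$, we find
\begin{align}
{\cal A}\Psi={}&\alpha_2\Big[\tfrac12P_Q\,{\rm tr}(P_Q\Psi)-\tfrac14P_Q\Psi P_Q\Big]
+\alpha_1\,Y\Psi Y\nonumber\\
&+\alpha_X\Big[P_U\,{\rm tr}(P_Q\Psi)+P_Q\,{\rm tr}(P_U\Psi)\Big]\,,\qquad
\alpha_X=\frac{|x|^2}{16\pi M^2}\,,
\label{EW}
\end{align}
where $P_Q={\rm diag}(1,1,0)$, $P_U={\rm diag}(0,0,1)$ and
$Y={\rm diag}(\frac16,\frac16,\frac23)$. Both ${\cal A}$ and the correction to the static
potential are NLO effects.

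Up to a phase, the three Higgs fields create pairs at ${\bf r}=0$ in the states
\begin{equation}
\Psi_+=e_be_R^T\,,\qquad
\Psi_S=\frac{e_Le_R^T+e_Re_L^T}{\sqrt2}\,,\qquad
\Psi_P=\frac{e_Le_R^T-e_Re_L^T}{\sqrt2}\,.
\label{sources}
\end{equation}
The Hamiltonian is symmetric with respect to the bilinear form
$(\Psi,\Psi')={\rm tr}\,\Psi^T\Psi'$. It also commutes with $\Psi\to\Psi^T$, so that there
is no long-distance $S$--$P$ mixing. Each squark line carries a factor $1/2M$, and the
long-distance self-energies are
\begin{equation}
\widehat\Pi_A(s)=\kappa\,g_A(s)\,,\qquad
g_A=\frac{4\pi}{M^2}\Big(\Psi_A,\ \langle{\bf 0}|({\cal H}-\sqrt s)^{-1}|{\bf 0}\rangle\,
\Psi_A\Big)\,,
\label{Pi}
\end{equation}
for $A=+,S,P$. Since $\kappa\sim\eta^2M^2$ and $g_A\sim\eta$, they are of order
$\eta^3M^2$.

One ultrasoft effect enters at NLO. A vector boson of mass $m_V$ and coupling $\alpha_V$
shifts the mass of a heavy particle by $-\alpha_Vm_V/2$. The $W$ contributions are equal
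for the two components of $\Phi_H$, while the $Z$ couplings $\alpha_V$ differ by
$-\alpha_{\rm em}$. This gives the known splitting $\alpha_{\rm em}M_Z/2$~\cite{TW}, and
adds $2\alpha_{\rm em}M_ZM\sim\eta^4M^2$ to the squared mass of $H^+$.

All remaining contributions are smaller than (\ref{Pi}) by at least the factors shown
below.
\begin{center}
\begin{tabular}{ll}
\hline
Contribution & Relative size\\
\hline
Relativistic corrections; unequal reduced masses & $\eta^2,\ \alpha_s\eta$\\
Higher-order corrections to $x$, $y$ and the potential & $\alpha_s^2,\ \alpha_t,\ \alpha_{1,2}$\\
$m_t^2$ and $D$-terms in the squark masses & $m_t^2/(\eta^2M^2)$\\
$\Phi_H\Phi_L^\dagger\tilde q^*\tilde q$ vertices with one $v$ & $m_t/M$\\
Four-squark operators, including annihilation & $\alpha_s\eta,\ \alpha_t\eta$\\
Finite range of $W$, $Z$ and $H_1$ exchange & $\alpha_{1,2,X}\,M_{W,Z,H_1}/(\eta^2M)$\\
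Ultrasoft electroweak and Higgs bosons on the pair & $\alpha_{1,2,X}$\\
Ultrasoft gluons (dipole emission from a singlet) & $\alpha_s\eta^2$\\
Long-distance mixing of $\Phi_H$ with $\Phi_L$ & $\alpha_t\eta$\\
\hline
\end{tabular}
\end{center}
Each factor is of order $\eta^2$ or smaller. Thus, up to terms of order $\eta^5M^2$, the
inverse propagators of $H^+$ and of $(S,P)$ are
\begin{align}
\hat\Delta_\pm^{-1}&=s-s_0-M_W^2-2\alpha_{\rm em}M_ZM+\kappa\,g_+(s)\,,\label{invp}\\
\hat\Delta_n^{-1}&=(s-s_0)\,{\bf 1}_2-m_0^2\,nn^T
+\kappa\,{\rm diag}\big(g_S(s),g_P(s)\big)\,,\label{invn}
\end{align}
with $n^T=(\cos\omega,\sin\omega)$. For a single field, a single channel and at LO, the
term $\kappa g_A$ agrees with that in the Higgs propagator of~\cite{BCW}.

\section{Higgs-Boson Pole Masses}

We now evaluate the functions $g_A$. The three sources (\ref{sources}) are eigenvectors of
${\cal A}$, with the same eigenvalue $\alpha_1/9$. We absorb this into the Coulomb
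coupling,
\begin{equation}
C=C_F\alpha_s+\alpha_1/9\,,\qquad {\cal A}'={\cal A}-\alpha_1/9\,,
\end{equation}
and treat ${\cal A}'$ and the correction to the static potential at first order. The
unperturbed problem is diagonal in the channels $e_ie_j^T$. In each channel we set
\begin{equation}
k_{ij}=\big[M(m_i+m_j-\sqrt s)\big]^{1/2}\,,\qquad \lambda=\frac{CM}{2k}\,,\qquad
u_k(r)=\Gamma(1-\lambda)\,W_{\lambda,1/2}(2kr)\,,
\end{equation}
where $W$ is the Whittaker function and $u_k(0)=1$. We abbreviate $u_{ij}=u_{k_{ij}}$. The
single-channel Green function at NLO~\cite{BSS} is, as recalled in Appendix B,
\begin{equation}
g(k)=-\frac kM+C\big[L-\hat\psi\big]
+\frac{C_F\alpha_s^2}{4\pi}\Big[a_1\big(L-\hat\psi+\lambda\,\psi'(1-\lambda)\big)
+\beta_0\,I(k)\Big]\,,
\label{g}
\end{equation}
with $L=\ln(\mu_s/2k)$, $\hat\psi=\psi(1-\lambda)+\gamma_E$ and
\begin{equation}
I(k)=\lim_{r_0\to0}\bigg[\,2\int_{r_0}^\infty\frac{dr}{r}\,u_k^2(r)
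\ln(\mu_sre^{\gamma_E})+\ln^2(\mu_sr_0e^{\gamma_E})\bigg]\,.
\label{I}
\end{equation}
A closed form of this integral in terms of ${}_4F_3$ is quoted in~\cite{BFS}. We have
dropped from (\ref{g}) a divergent constant that does not depend on $k$. The sources have
unit norm, so this constant is the same for all $A$ and belongs to $s_0$.

To expand the sources in mass eigenstates we use $e_L=c_\theta e_1-s_\theta e_2$ and
$e_R=s_\theta e_1+c_\theta e_2$. The unperturbed solutions that reduce to $\Psi_A$ at the
origin are then
\begin{align}
\Psi_+(r)&=s_\theta\,u_{b1}\,e_be_1^T+c_\theta\,u_{b2}\,e_be_2^T\,,\qquad\quad
\Psi_P(r)=u_{12}\,\Psi_P\,,\label{wave}\\
\sqrt2\,\Psi_S(r)&=\sin2\theta\,\big(u_{11}\,e_1e_1^T-u_{22}\,e_2e_2^T\big)
+\cos2\theta\,u_{12}\,\big(e_1e_2^T+e_2e_1^T\big)\,.\nonumber
\end{align}
For any function $F(k)$, they define the weighted averages
\begin{align}
\langle F\rangle_+&=s_\theta^2\,F(k_{b1})+c_\theta^2\,F(k_{b2})\,,\qquad\quad
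\langle F\rangle_P=F(k_{12})\,,\label{weights}\\
\langle F\rangle_S&=\tfrac12\sin^22\theta\,\big[F(k_{11})+F(k_{22})\big]
+\cos^22\theta\,F(k_{12})\,.\nonumber
\end{align}

By (\ref{first}), the first-order effect of ${\cal A}'$ on $g_A$ is
$\int_0^\infty(dr/r)\,\big(\Psi_A(r),{\cal A}'\Psi_A(r)\big)$. Only the $LL$ and $RR$
blocks of $\Psi_A(r)$ contribute, since ${\cal A}'$ annihilates the others. There is thus
no correction for $P$. The $e_be_L^T$ component of $\Psi_+(r)$ is
$s_\theta c_\theta(u_{b1}-u_{b2})$, and on it ${\cal A}'=-\alpha_2/4-\alpha_1/12$. The
$e_Le_L^T$ and $e_Re_R^T$ components of $\Psi_S(r)$ are $w_{L,R}\sin2\theta/\sqrt2$, where
\begin{align}
w_L&=c_\theta^2\,(u_{11}-u_{12})-s_\theta^2\,(u_{22}-u_{12})\,,\nonumber\\
w_R&=s_\theta^2\,(u_{11}-u_{12})-c_\theta^2\,(u_{22}-u_{12})\,.
\end{align}
Reading off the matrix elements of ${\cal A}'$ from (\ref{EW}), we obtain
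\begin{align}
g_P&=\langle g\rangle_P\,,\nonumber\\
g_+&=\langle g\rangle_+-\Big(\frac{\alpha_2}{4}+\frac{\alpha_1}{12}\Big)\,
s_\theta^2c_\theta^2\int_0^\infty\frac{dr}{r}\,(u_{b1}-u_{b2})^2\,,\label{gA}\\
g_S&=\langle g\rangle_S+\frac{\sin^22\theta}{2}\int_0^\infty\frac{dr}{r}
\Big[\Big(\frac{\alpha_2}{4}-\frac{\alpha_1}{12}\Big)w_L^2
+\frac{\alpha_1}{3}\,w_R^2+2\alpha_Xw_Lw_R\Big]\,.\nonumber
\end{align}
These integrals converge at $r=0$ because all the $u_{ij}$ equal one there. For
${\rm Im}\sqrt s>0$ we take ${\rm Re}\,k_{ij}>0$. To reach the resonance poles, we continue
downwards with a vertical cut below each threshold. Then $-3\pi/4<\arg k_{ij}<\pi/4$, and
all the radial integrals converge along the ray $\arg r=\pi/4$.

As input we take the complex charged Higgs-boson pole,
$\hat s_{H^+}=\widehat M_{H^+}^2-i\widehat M_{H^+}\widehat\Gamma_{H^+}$. The vanishing of
(\ref{invp}) then fixes
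\begin{equation}
s_0=\hat s_{H^+}-M_W^2-2\alpha_{\rm em}M_ZM+\kappa\,g_+(\hat s_{H^+})\,.
\end{equation}
We insert this in (\ref{invn}) and expand around $\hat s_{H^+}$. At the neutral poles
$s-\hat s_{H^+}\sim\eta^3M^2$, whereas $g_A$ varies on the scale $\eta^2M^2$. Hence
$\kappa\,dg_A/ds\sim\eta$, and the second-order term of the expansion is of order
$\eta^5M^2$. Let us define, for $A=S,P$,
\begin{equation}
d_A=-\kappa\,(g_A-g_+)\Big(1-\kappa\,\frac{dg_A}{ds}\Big)\bigg|_{s=\hat s_{H^+}}\,.
\label{dA}
\end{equation}
Dividing each row of (\ref{invn}) by $1+\kappa\,dg_A/ds$, we see that the neutral poles are
the eigenvalues of the constant matrix
\begin{equation}
\big(\hat s_{H^+}-M_W^2-2\alpha_{\rm em}M_ZM\big)\,{\bf 1}_2
+{\rm diag}(d_S,d_P)+m_0^2\,nn^T+{\cal O}(\eta^5M^2)\,.
\label{matrix}
\end{equation}
This gives our main result:
\begin{equation}
\boxed{\begin{aligned}
\hat s_{H_{2,3}}={}&\hat s_{H^+}-M_W^2-2\alpha_{\rm em}M_ZM+\tfrac12\,(d_S+d_P+m_0^2)\\
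&\mp\tfrac12\sqrt{(d_S-d_P)^2+2m_0^2\,(d_S-d_P)\cos2\omega+m_0^4}\ .
\end{aligned}}
\label{main}
\end{equation}
Together with (\ref{xy}), (\ref{kappa}), (\ref{g}), (\ref{gA}) and (\ref{dA}), it
determines the masses and widths of both states, with no undetermined matching constant.

No iteration is involved, so the matrix (\ref{matrix}) remains valid when $H_2$ and $H_3$
are degenerate. Its error carries over to the eigenvalues, except near a point where it
cannot be diagonalized~\cite{APRL}. We have also assumed that the complex energies
$\sqrt s-m_i-m_j$ are at a distance of order $\eta^2M$ from the Coulomb levels
$-C^2M/4N^2$, $N=1,2,\dots$ This holds for all Higgs masses in the window (\ref{count}) if
the pair widths differ from the Higgs width by amounts of that order. Closer to a level,
one must solve (\ref{invp}) and (\ref{invn}) with the full resolvent of (\ref{ham}), and
our error estimate does not apply.

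Two properties of (\ref{main}) deserve comment. First, at energies of order $\Delta$ the
splittings scale as $\kappa(\Delta/M)^{1/2}\propto v^{1/2}$. They are parametrically larger
than the tree-level splittings, which are proportional to $v^2$. Second, at LO the mass
eigenstates are $S$ and $P$, whatever the value of $\alpha_s/\eta$. The state $P$ does not
couple to two light stops. This accounts for the finding of~\cite{CEPW} that only one of
the heavy bosons responds strongly to the lowest threshold. From (\ref{xy}) and
(\ref{kappa}), the angle between $(S,P)$ and the CP eigenstates is
\begin{equation}
\omega=\arg(y_0x_0^*)-4a_sh_t\Big[c_\beta\,T\,{\rm Im}\frac{m_{\tilde g}}{y_0}
-s_\beta\,B\,{\rm Im}\frac{m_{\tilde g}}{x_0}\Big]\,.
\end{equation}
At NLO it depends on the gluino phase and acquires an absorptive part.

We finally turn to $|m_Q-m_U|\sim M$, with $\sqrt s$ near $m_Q+m_U$. The stops now mix
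weakly, and the $\tilde t_L$--$\tilde b_L$ mass difference is of order $m_t^2/M$. For it to
be comparable to the binding energies, we count $m_t,\,M_{W,Z,H_1}\sim\eta M$, and the
couplings as before. Up to relative corrections $v^2/M^2$, each component of $\Phi_H$
couples to a single channel $\tilde q_L\tilde t_R^*$, with $q=b$ for $H^+$ and $q=t$ for
the neutral states. The diagonal couplings of $\Phi_L$ are proportional to $v$, so that
Higgs exchange is negligible. The top-quark and $Z$ masses, on the other hand, must be
kept in the potential.

Let $m=2m_Qm_U/(m_Q+m_U)$ replace $M$ in $k$, $\lambda$ and $g$, and take
$C=C_F\alpha_s$ and $n_f=5$. With $k_q$ the momentum in channel $q$, (\ref{first}) gives
\begin{align}
g_q={}&g(k_q)+\int_{r_0}^\infty\frac{dr}{r}\,u_{k_q}^2(r)\,\bigg\{
\frac{2\alpha_{\rm em}}{3}\Big[Q_q-\frac{T^q_z-Q_q\sin^2\theta_w}{\cos^2\theta_w}\,
e^{-M_Zr}\Big]\nonumber\\
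&+\frac{C_F\alpha_s^2}{3\pi}\int_1^\infty d\tau\,e^{-2m_tr\tau}
\Big(1+\frac1{2\tau^2}\Big)\frac{\sqrt{\tau^2-1}}{\tau^2}\bigg\}\,.
\end{align}
The terms in braces are $\gamma$ and $Z$ exchange and the Uehling potential of the top
quark. The first tends to $\alpha_1/9$ at $r=0$ for both values of $q$. The divergence for
$r_0\to0$ is therefore again common to all states. In the basis $(H^+,\phi_H,a)$, the
inverse propagator through order $\eta^4M^2$ is
\begin{equation}
\hat\Delta^{-1}=(s-s_0)\,{\bf 1}_3-R+\kappa'\,{\rm diag}(g_b,g_t,g_t)\,,\qquad
\kappa'=\frac{N_c\,y\bar y}{16\pi}\,\frac{4m_Qm_U}{(m_Q+m_U)^2}\,,
\label{unequal}
\end{equation}
with $y$ from (\ref{ygen}). Here $R$ contains the tree-level splittings and the known
one-loop on-shell mass corrections~\cite{Frank}. From the latter one removes the threshold
term $\kappa'k_q/m$, taken with Born couplings and real squark masses.

To see that (\ref{unequal}) is complete, note that hard two-loop terms that break
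SU(2)$_L$ are of order $\alpha_t\alpha_sm_t^2\sim\eta^5M^2$. The only new region is that in
which the pair recoils against a soft $W$ or $Z$ and has momentum $(MM_W)^{1/2}$. It
contributes at most $\alpha_2\kappa\,\eta^{1/2}\sim\eta^{9/2}M^2$. For widely different
soft masses, the threshold thus moves $H_2$ and $H_3$ together relative to $H^+$.

\section{Three-Loop Terms and Numerical Estimates}

We return to $m_Q\simeq m_U$ and re-expand the self-energies in $\alpha_s$, at fixed squark
pole masses. We write $\kappa=\kappa_0+\kappa_1$, where
\begin{equation}
\kappa_0=\frac{N_c|y_0|^2}{16\pi}\,,\qquad
\kappa_1=\frac{N_c\,a_s}{4\pi}\Big[(2\ell-f)\,|y_0|^2
-2h_tc_\beta\,T\,{\rm Re}\,(m_{\tilde g}y_0^*)\Big]\,.
\end{equation}
We use $-\hat\psi=\sum_{j\ge2}\zeta(j)\lambda^{j-1}$ and
$I=L^2+\pi^2/6+{\cal O}(\lambda)$, and omit terms common to the three states. The
contributions of orders $\alpha_t$, $\alpha_t\alpha_s$ and $\alpha_t\alpha_s^2$ are then
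\begin{align}
\widehat\Pi_A^{(1)}&=-\kappa_0\,\langle k\rangle_A/M\,,\label{one}\\
\widehat\Pi_A^{(2)}&=\kappa_0\,C_F\alpha_s\,\langle L\rangle_A
-\kappa_1\,\langle k\rangle_A/M\,,\label{two}\\
\widehat\Pi_A^{(3)}&=\kappa_0\,C_F\alpha_s^2\,
\Big\langle\frac{\pi^2C_FM}{12\,k}+\frac{a_1L+\beta_0L^2}{4\pi}\Big\rangle_A
+\kappa_1\,C_F\alpha_s\,\langle L\rangle_A\,.\label{three}
\end{align}
The three-loop expression (\ref{three}) is complete up to terms of order
$\kappa_0\alpha_s^2\,k/M$. It and the higher terms of (\ref{g}) can be added to a two-loop
calculation with on-shell squark masses without double counting.

These expressions pass several checks. The Passarino--Veltman function behaves near
threshold as $B_0={\rm const}-\pi k/M$, and with this the one-loop self-energies
of~\cite{CEPW} reduce to (\ref{one}). Above threshold, $k=-iM\eta$, and the imaginary parts
of the leading terms are in the ratio $1:\xi/2:\xi^2/12$, with $\xi=\pi C_F\alpha_s/\eta$.
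This is the expansion of the Sommerfeld factor $\xi/(1-e^{-\xi})$. Lastly, the dependence
on $\mu_h$ cancels in (\ref{xy}), and that on $\mu_s$ cancels in (\ref{g}) up to a common
constant, as shown in the Appendices.

For $m_Q=m_U=M$ one has $\theta=\pi/4$ and $m_{1,2}=M\pm\Delta$. The electroweak and Higgs
terms of (\ref{gA}) then become
\begin{equation}
\delta g_+=-\frac{3\alpha_2+\alpha_1}{48}\,J(k_{b1},k_{b2})\,,\qquad
\delta g_S=\frac{\alpha_2+\alpha_1+8\alpha_X}{32}\,J(k_{11},k_{22})\,,
\end{equation}
where $J(k,k')=\int_0^\infty dr\,(u_k-u_{k'})^2/r$. With $z=(k'-k)/(k'+k)$, Appendix B
gives
\begin{equation}
J(k,k')=-\ln(1-z^2)+2\lambda\,{\rm Li}_2(z)+2\lambda'\,{\rm Li}_2(-z)
+{\cal O}(\lambda^2)\,.
\label{J}
\end{equation}
The dilogarithms supply the leading threshold terms of the three-loop orders
$\alpha_t^2\alpha_s$ and $\alpha_t\alpha_2\alpha_s$ that are linear in $\kappa$.

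To estimate the importance of the higher orders, we keep the LO part of (\ref{g}) and work
to first order in $\kappa$. For $\Delta\ll|E|\ll M$, with $E=\sqrt s-2M$, the neutral
splitting is controlled by
\begin{equation}
g_S-g_P\simeq2\Delta^2\,\frac{d^2g}{dE^2}
=\frac{\Delta^2k}{2ME^2}\Big[1+4\lambda+\pi^2\lambda^2+16\zeta(3)\lambda^3+\dots\Big]\,.
\end{equation}
The usual $v^2$ scaling is recovered here, but the coefficients are large. Already for
$\lambda=0.15$, the three-loop term is 22\% of the one-loop term.

As an example closer to threshold, we take $M=2$~TeV, $\Delta=150$~GeV and $C=0.13$, and
neglect the widths. This value of $\Delta$ corresponds to $|A_t-\mu^*\cot\beta|\simeq2M$.
At $\sqrt s=3650$~GeV, which is 50~GeV below the lowest threshold, we have $k_{22}=316$,
$k_{12}=837$ and $k_{11}=1140$~GeV. The one-, two- and three-loop terms of the series, and
the sum of all the higher ones, are
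\begin{equation}
g_S-g_P=0.054+0.043+0.023+0.018\,.
\end{equation}
The terms beyond two loops add about 40\% to the two-loop result. For comparison, using
the exact functions $B_0$ changes the first number only to $0.056$. For $|y_0|=1.6\,M$ one
has $\kappa_0/(2\sqrt s)\simeq84$~GeV, and the terms beyond two loops amount to about 3~GeV
in the $H_2$--$H_3$ mass difference. The tree-level splitting between the charged and
neutral states is below 1~GeV at this point.

\section{Conclusions}

We have computed the heavy neutral Higgs-boson poles of the CP-violating MSSM in the region
where their momentum dependence is strongest, near the thresholds of third-generation
squarks. Fixed-order calculations break down there, and earlier resummations were limited
to leading order and to one Higgs field. For heavy squarks, SU(2)$_L$ invariance removes
the unknown short-distance terms from the mass differences, which makes a complete NLO
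prediction possible. It is given by (\ref{main}) for nearly equal soft masses, and by
(\ref{unequal}) for widely different ones.

The result includes the momentum-dependent three-loop terms (\ref{three}) and their
counterparts at all higher orders. They can change the mass splitting of $H_2$ and $H_3$ by
tens of percent, and should be included in studies of resonant CP violation near a squark
threshold. Going one order further would require, among other ingredients, the two-loop
correction to the coupling $y$.

\appendix

\section{Higgs-Boson Couplings to Squarks at Threshold}

In this Appendix we derive (\ref{xy}) for general real $m_Q$ and $m_U$. The diagrams are
those of the one-loop corrections to Higgs decays into squarks~\cite{decays}, evaluated in
the hard region with $v=0$. We use dimensional reduction in $4-2\epsilon$ dimensions,
absorb $\ln4\pi-\gamma_E$ into $1/\epsilon$, and set $\ell_i=\ln(\mu_h^2/m_i^2)$ for
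$i=Q,U$. The on-shell squark momenta are $p$ and $p'$, with $s=(p-p')^2$.

The gluon vertex graph has denominators $l^2$, $D=l^2+2p\cdot l$ and $D'=l^2+2p'\cdot l$.
Its numerator is $(2p+l)\cdot(2p'+l)=4p\cdot p'+D+D'-l^2$. The last term gives
$-a_sB_0(s,m_Q^2,m_U^2)$, which is cancelled by the bubble with the SU(3)$_c$ $D$-term
vertex. The relative correction from the two graphs is
\begin{equation}
a_s\Big[4p\cdot p'\,C_0+\sum_i\Big(\frac1\epsilon+\ell_i+2\Big)\Big]\,,\qquad
C_0=\frac{\mu_h^{2\epsilon}}{2\epsilon}\int_0^1
\frac{d\tau}{\big[(\tau p+(1-\tau)p')^2\big]^{1+\epsilon}}\,.
\end{equation}
For $p=p'$ we have $4p\cdot p'C_0=2/\epsilon+2\ell$. At threshold, $p=m_Qw$ and $p'=-m_Uw$
with $w^2=1$. The singularity inside the integration range is the Coulomb one. It belongs
to the potential region, and is dropped by analytic continuation in $\epsilon$. Hence
\begin{align}
4p\cdot p'\,C_0&=\frac{2\mu_h^{2\epsilon}\,m_Qm_U}{\epsilon\,(1+2\epsilon)}\,
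\frac{m_Q^{-1-2\epsilon}+m_U^{-1-2\epsilon}}{m_Q+m_U}\nonumber\\
&=\frac2\epsilon-4+2\,\frac{m_U\ell_Q+m_Q\ell_U}{m_Q+m_U}+{\cal O}(\epsilon)\,.
\end{align}

The gluon contribution to the on-shell wave-function constant is
$a_s(2B_0+4m_i^2B_0')$, evaluated at $(m_i^2,0,m_i^2)$. It vanishes, since there
$B_0'=-(1/\epsilon+\ell_i+2)/2m_i^2$. The quark--gluino loop gives
\begin{equation}
\delta Z_i=-2a_s\,\frac{d}{dp^2}\Big[(p^2-|m_{\tilde g}|^2)\,
B_0(p^2,0,|m_{\tilde g}|^2)\Big]_{p^2=m_i^2}=-2a_s\Big(\frac1\epsilon+f_i\Big)\,.
\end{equation}
Here and below $f_i$ and $B_i$ are the functions (\ref{BfT}) with $M\to m_i$, and
$B_0(m_i^2,0,|m_{\tilde g}|^2)=1/\epsilon+B_i$.

The remaining graph is the triangle with one gluino and two quarks, to which $\Phi_H$
couples with strength $h_tc_\beta$. Let $D_Q$ and $D_U$ be the quark denominators, and
$D_g=l^2-|m_{\tilde g}|^2$. The two gluino vertices give $2g_s^2C_F$, and the spinor trace
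gives $D_Q+D_U-s$. The contribution to $y$ is therefore
\begin{equation}
-2a_s\,h_tc_\beta\,m_{\tilde g}\Big[\frac2\epsilon+B_Q+B_U-s\,C_{\tilde g}\Big]\,,
\end{equation}
where $C_{\tilde g}$ is the scalar triangle integral. The overall sign defines our
convention for $m_{\tilde g}$. At threshold $D_Q=(l+m_Qw)^2$ and $D_U=(l-m_Uw)^2$, so that
\begin{equation}
m_UD_Q+m_QD_U-(m_Q+m_U)D_g=(m_Q+m_U)\,(m_Qm_U+|m_{\tilde g}|^2)\,.
\end{equation}
This identity reduces $C_{\tilde g}$ to $B_Q$, $B_U$ and the massless bubble
$B_s=\ln[\mu_h^2/(m_Q+m_U)^2]+2+i\pi$. Adding all the graphs and subtracting the poles, we
find
\begin{align}
y&=y_0\Big\{1+a_s\Big[\ell_Q+\ell_U+2\,\frac{m_U\ell_Q+m_Q\ell_U}{m_Q+m_U}
-f_Q-f_U\Big]\Big\}-4a_sh_tc_\beta\,m_{\tilde g}T\,,\nonumber\\
T&=\frac{B_Q+B_U}{2}-\frac{(m_Q+m_U)\,\big[m_Q(B_Q-B_s)+m_U(B_U-B_s)\big]}
{2\,(m_Qm_U+|m_{\tilde g}|^2)}\,.
\label{ygen}
\end{align}
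For $m_Q=m_U$ this is the second line of (\ref{xy}). The first line follows from the same
graphs at $p=p'$, with $c_\beta\to s_\beta$. Both couplings are independent of $\mu_h$ by
virtue of the standard renormalization-group equations
\begin{equation}
\frac{dh_t}{d\ln\mu_h^2}=-2a_sh_t\,,\qquad
\frac{dA_t}{d\ln\mu_h^2}=4a_s\,m_{\tilde g}\,.
\end{equation}

\section{Coulomb Integrals}

In a channel of momentum $k$, the Green function for the potential $-C/r$ with a source at
the origin is $G(r)=Mu_k(r)/4\pi r$. For small $r$,
\begin{equation}
u_k=1-kr-CMr\,\big[\ln(2kr)+\psi(1-\lambda)+2\gamma_E-1\big]+{\cal O}(r^2\ln r)\,.
\end{equation}
The $k$-dependent part of $4\pi G/M^2$ at $r\to0$ gives the first two terms of (\ref{g}).

By the resolvent identity, an additional potential $-{\cal U}(r)/r$ changes $g_A$ by
\begin{equation}
\delta g_A=\frac{4\pi}{M^2}\Big(\frac{M}{4\pi}\Big)^2\!\int\frac{d^3r}{r^3}\,
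\big(\Psi_A(r),{\cal U}\,\Psi_A(r)\big)
=\int\frac{dr}{r}\,\big(\Psi_A(r),{\cal U}\,\Psi_A(r)\big)\,.
\label{first}
\end{equation}
Since $u_k(0)=1$, any divergence at $r=0$ is independent of $k$. For a single channel and
constant ${\cal U}$, the integral must equal
${\cal U}\,\partial g/\partial C={\cal U}\,(L-\hat\psi+\lambda\psi')$, up to a constant.
This is the $a_1$ term of (\ref{g}), and the logarithm in (\ref{ham}) gives (\ref{I}).
Moreover $\partial I/\partial\ln\mu_s=2(L-\hat\psi+\lambda\psi')$, which cancels the
running of $\alpha_s$ in the LO terms.

For ${\rm Re}\,\lambda<1$ we may use
\begin{equation}
u_k(r)=2kr\int_0^\infty dt\;e^{-kr(1+2t)}\,(1+1/t)^\lambda\,.
\label{rep}
\end{equation}
At $\lambda=0$ this is $e^{-kr}$, and
\begin{equation}
\int_0^\infty\frac{dr}{r}\,(\mu_sre^{\gamma_E})^\delta\,e^{-2kr}
=\frac1\delta+L+\frac\delta2\Big(L^2+\frac{\pi^2}{6}\Big)+{\cal O}(\delta^2)
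\end{equation}
shows that $I=L^2+\pi^2/6$ there.

In the same limit $J=\ln[(k+k')^2/4kk']=-\ln(1-z^2)$. By (\ref{rep}), the term of
$\int dr\,u_ku_{k'}/r$ that is linear in $\lambda$ is $\lambda K(b)$, where
\begin{equation}
K(b)=\int_0^\infty dt\,\frac{\ln(1+1/t)}{t+b}\,,\qquad b=\frac{k+k'}{2k}\,.
\end{equation}
One has $K(1)=\pi^2/6$, and an integration by parts gives $K'(b)=-\ln b/[b(b-1)]$. Hence
$K=\pi^2/6-{\rm Li}_2(1-1/b)$, with $1-1/b=z$. The term linear in $\lambda'$ follows from
$z\to-z$. The constants $\pi^2/6$ cancel in $J$, which proves (\ref{J}).

\end{document}
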